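\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Bit}{Bit}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fr}{Fr}

\title[Bitangent surfaces in characteristic 2]{Bitangent surfaces of normal quartic surfaces in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28}
\keywords{Congruence of lines, bitangent surface, quartic surface, Enriques surface}

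\begin{document}

\begin{abstract}
We decompose the congruence of bitangent lines of an arbitrary normal quartic surface in characteristic $2$ into irreducible components. Exactly $25$ combinations of bidegrees and multiplicities occur. We also find the sharp bound for the bidegree for surfaces of any degree.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{congruence of lines} is a surface in the Grassmannian $\bbG=G_1(\bbP^3)$, and its members are its \emph{rays}. The simplest examples are the $\alpha$-plane of all lines through a point and the $\beta$-plane of all lines in a plane. The intersection numbers $m$ and $n$ of a congruence with these two planes are its \emph{order} and its \emph{class}, and $(m,n)$ is its \emph{bidegree}. Thus, rays are counted with their inseparable multiplicities.

The bitangent lines of a surface $X\subset\bbP^3$ of degree $d\ge4$ form a closed subset $\Bit(X)$ of $\bbG$. In characteristic $0$ and for general $X$, Salmon \cite{Salmon} computed its bidegree
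\begin{equation}\label{salmon}
\left(\tfrac12d(d-1)(d-2)(d-3),\ \tfrac12d(d-2)(d^2-9)\right).
\end{equation}
For $d=4$, this is $(12,28)$. Quartics with reducible $\Bit(X)$ go back to Kummer \cite{Kummer}.

Dolgachev and Kond\=o \cite{DK} took up the problem of finding the components of $\Bit(X)$ for quartic surfaces, with emphasis on characteristic $2$. In this characteristic, they solved it for the three kinds of Kummer quartics, where the reduced surface $\Bit(X)$ has bidegree $(3,7)$, $(2,4)$, or $(1,2)$; see \cite[Theorems 6.5, 7.1, 8.1]{DK}.

We solve the problem for all normal quartic surfaces in characteristic $2$. The set $\Bit(X)$ has a natural scheme structure, and its cycle always has bidegree $(3,7)$. We prove that \emph{the cycles which occur are exactly the $25$ cycles in Table~\ref{table}}. In the table, different summands stand for different irreducible components, $\alpha=(1,0)$, and $\beta=(0,1)$. A coefficient is a multiplicity, and an exponent is a number of components. For example, $2\beta^3$ means three $\beta$-planes, each of multiplicity $2$. Each row is realized by the surface $V(F+Q^2)$, where $F$ is given in the last column and $Q$ is a general quadratic form. The Kummer quartics belong to Nos.~14, 21, and 22.

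\begin{table}[ht]
\centering
\begin{tabular}{|r|l|l|}
\hline
No.&Cycle of $\Bit(X)$&Example of $F$\\ \hline
1&$(3,7)$&equation of any smooth quartic\\
2&$(2,7)+\alpha$&$xyw^2+xz^3+y^3z$\\
3&$(2,6)+(1,1)$&product of two general quadratic forms\\
4&$(2,4)+(1,3)$&general quartic in the ideal $(x,y)^2$\\
5&$(1,3)^2+(1,1)$&$(xz+y^2)(yw+x^2)$\\ \hline
6&$(3,6)+\beta$&$x(y^3+z^3+w^3)$\\
7&$(2,6)+\alpha+\beta$&$x(yw^2+z^3+xyz)$\\
8&$(2,3)+(1,3)+\beta$&$x(yzw+y^3+z^3)$\\
9&$(2,4)+(1,2)+\beta$&$x(yzw+y^3+x^2z)$\\
10&$(1,2)^3+\beta$&$x(yzw+x^2y+x^2z)$\\
11&$(2,4)+(1,1)+\beta^2$&$x(yzw+y^3+x^2y)$\\
12&$(1,2)^2+(1,1)+\beta^2$&$x(yzw+y^3)$\\
13&$(2,4)+\alpha+\beta^3$&$xy(w^2+xz+yz)$\\
14&$(1,1)^3+\beta^4$&$xyzw$\\
15&$3\alpha+\beta^7$&$xyz(x+y+z)$\\ \hline
16&$2(1,3)+(1,1)$&$x^2zw+y^3(x+z)$\\
17&$2(1,3)+\alpha+\beta$&$x^2zw+y^3z$\\
18&$2(1,2)+(1,1)+2\beta$&$x^2zw+xy^2(y+z)$\\
19&$2(1,2)+\alpha+\beta+2\beta$&$x^2zw+xy^2z$\\
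20&$2(1,2)+\alpha+3\beta$&$x^3z+xy^2w$\\
21&$2(1,1)+(1,1)+2\beta^2$&$x^2yz+xy^2w$\\
22&$3(1,1)+4\beta$&$x^2(xw+yz)+xy^3$\\
23&$3\alpha+\beta+2\beta^3$&$x^2yz+xy^2z$\\
24&$3\alpha+3\beta+4\beta$&$x^2yz+xy^3$\\
25&$3\alpha+7\beta$&$x^3z+xy^3$\\ \hline
\end{tabular}
\medskip
\caption{Bitangent surfaces of normal quartics in characteristic $2$}\label{table}
\end{table}

In particular, $\Bit(X)$ is reduced and irreducible for every smooth quartic $X$. For general $X$, it turns out to be a non-classical Enriques surface. Other vector bundle constructions of such surfaces were given by Eisenbud, Popescu, and Walter \cite{EPW} in $\bbP^5$, and by Ran and Rathmann \cite{RR} in $\bbP^2\times\bbP^2$. The latter paper also contains a degeneration similar to No.~6 and a criterion for supersingularity similar to ours. The classification further yields all normal quartics whose general plane section is not ordinary. This corrects one of the assertions of \cite[Theorem 5.10]{DK}.

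For surfaces of degree $d$, \cite[Corollary 5.4]{DK} bounds the order of $\Bit(X)$ by one half of Salmon's number. We show that the sharp bound for both the order and the class is one quarter of \eqref{salmon}. The factor $4$ is the degree of the squaring map on the projective plane of binary quadratic forms. This accounts for the equality $(12,28)=4\,(3,7)$, which is noticed but left unexplained in \cite{DK}.

Section~\ref{gen} introduces the scheme structure on $\Bit(X)$. In Section~\ref{one}, we study components of order $1$, and settle the cases of quartics without tropes and of smooth quartics (Theorem~\ref{smooth}). Sections~\ref{trope} and~\ref{special} deal with the second and the third parts of the table. The classification is completed in Section~\ref{class} (Theorem~\ref{main}). Enriques surfaces appear in Section~\ref{enr} (Theorem~\ref{enriques}), and surfaces of higher degree in Section~\ref{higher} (Theorem~\ref{degreed}).

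We work over an algebraically closed field $\Bbbk$ of characteristic $2$. The decomposition problem in other characteristics is not treated here.

\section{Generalities on bitangent lines in characteristic 2}\label{gen}

The coordinates in $\bbP^3$ are $(x_0,\dots,x_3)=(x,y,z,w)$. The letters $L,M$ denote linear forms, and $q,Q$ denote quadratic forms. We write $F\equiv F'$ if $F+F'$ is a square, and $\partial_pF=\sum p_i\,\partial F/\partial x_i$.

A line is \emph{bitangent} to $X=V(F)$ if the restriction of $F$ to it is divisible by the square of a non-zero quadratic form. Until Section~\ref{higher}, the form $F$ has degree $4$. Then,
\begin{equation}\label{basic}
F(sp+tv)\equiv\partial_vF(p)\,s^3t+\partial_pF(v)\,st^3,
\end{equation}
and the line $\langle p,v\rangle$ is bitangent if and only if both coefficients vanish.

Let $\calU$ be the dual of the tautological subbundle on $\bbG$, so that $\det\calU=\calO(1)$, and let $\Fr$ be the Frobenius morphism. Define $\calE$ as the quotient of $S^4\calU$ by the subbundle $\Fr^*S^2\calU$ of squares. Since $S^2\calU/\Fr^*\calU\cong\calO(1)$, the map $L^2\otimes q\mapsto L^2q$ gives
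$$
\calE\cong(\Fr^*\calU)(1).
$$
We define the scheme $\Bit(X)=\Bit(F)$ as the zero scheme of the section of $\calE$ induced by $F$. It depends only on $F$ modulo squares. We call $F$ \emph{admissible} if $F\not\equiv L^2q$ for all $L$ and $q$.

\begin{lemma}\label{normal}
If\, $V(F)$ is normal, then $F$ is admissible. If $F$ is admissible, then $V(F+Q^2)$ is normal for general $Q$.
\end{lemma}

\begin{proof}
The surface $V(L^2q+Q^2)$ is singular along $V(L,Q)$. This gives the first assertion.

Let $F$ be admissible, and suppose that an irreducible form $P$ divides all partial derivatives of $F$. They are not all zero, so Euler's relation $\sum x_i\,\partial F/\partial x_i=0$ excludes $\deg P=3$. Hence, $\deg P\le2$, and the ring $\Bbbk[x,y,z,w]/(P)$ is normal. The image of $F$ in it has zero differential, so it is a square. Thus, $F\equiv PG$. Differentiating, we see that $P$ divides $G$, contrary to admissibility. So, the zero set of $dF$ has dimension at most $1$. For general $Q$, the surface $V(F+Q^2)$ contains none of its components. It then has isolated singularities and is normal.
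\end{proof}

We need the description of bitangents of plane quartics; \textit{cf.} \cite{SV,Wall}. A quartic form in three variables $u,z,w$ can be written uniquely as
$$
f\equiv zwL_1^2+wuL_2^2+uzL_3^2.
$$
Let $A$ be the matrix whose columns are the coefficients of $L_1^2,L_2^2,L_3^2$ in the basis $u^2,z^2,w^2$. It represents $f$ in the tensor product of the space of squares of linear forms and the space of quadratic forms modulo squares. In particular, its rank and kernel do not depend on the coordinates.

\begin{lemma}\label{plane}
The line $V(a_1u+a_2z+a_3w)$ is bitangent to $V(f)$ if and only if $Aa$ is a multiple of $a^{(2)}=(a_1^2,a_2^2,a_3^2)$. All but finitely many bitangents satisfy $Aa=0$. There are seven bitangents if\, $\rank A=3$, and at most four if\, $\rank A=2$. If\, $\rank A\le1$, then $V(f)$ is singular.
\end{lemma}

\begin{proof}
With suitable parameters $s,t$ on the line, $f$ restricts to $st\sum a_iL_i^2$ modulo squares. This proves the first assertion. If $Aa\ne0$, a unique rescaling of $a$ gives $Aa=a^{(2)}$. This system defines a scheme of length $8$, which is reduced if $A$ is invertible. If $\rank A=2$, its solutions lie in a $2$-dimensional subspace, so there are at most four of them, including $0$. Finally, $\rank A\le1$ means that $f=L^2q+Q^2$.
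\end{proof}

\begin{proposition}\label{37}
If $F$ is admissible, then $\Bit(F)$ is a local complete intersection of pure dimension $2$ and of bidegree $(3,7)$, with trivial dualizing sheaf.
\end{proposition}

\begin{proof}
We may assume that $V(F)$ is normal. A general plane section is then smooth, so it has finitely many bitangents. Hence, $\Bit(F)$ contains no divisor of $\bbG$, and its class is $c_2(\calE)$. If $a,b$ are the Chern roots of $\calU$, the classes of the two planes are $\alpha=a^2+ab+b^2$ and $\beta=ab$. We get
$$
c_2(\calE)=(3a+b)(a+3b)=3\alpha+7\beta.
$$
Also, $\det\calE=\calO(4)=\omega_\bbG^{-1}$.
\end{proof}

From now on, quartic forms $F$ are admissible. An irreducible congruence of order $0$ is a $\beta$-plane, and one of class $0$ is an $\alpha$-plane; see \cite[Proposition 2.1]{DK}. The $\beta$-planes in $\Bit(F)$ correspond to the planes on which $F$ is a square, and we call these planes \emph{tropes}. By \eqref{basic}, the $\alpha$-plane of a point $o$ lies in $\Bit(F)$ if and only if $\partial_oF=0$. We then call $o$ a \emph{center}. There is at most one center: otherwise, there would be a line of centers, and $\Bit(F)$ would contain a divisor.

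The lines on which a quadratic form $q$ is a square are the zeros of its polar alternating form $b_q\in H^0(\bbG,\calO(1))$. If $q_0,q_1$ are independent modulo squares, then
$$
\Lambda(q_0,q_1)=V(b_{q_0},b_{q_1})
$$
has bidegree $(1,1)$. So, it is either irreducible or of the form $\alpha+\beta$. For independent linear forms $L,M,L',M'$, the congruence $\Lambda(LM,L'M')$ consists of the transversals of two skew lines and is irreducible, whereas $\Lambda(LM,LM')$ contains the $\beta$-plane of $V(L)$.

\section{Components of order one}\label{one}

The next lemma is part of the classification of congruences of order $1$; see \cite{Kummer,Ran}. We include an argument which is valid in characteristic $2$.

\begin{lemma}\label{kummer}
Let $S$ be an irreducible congruence of order $1$. Then, either all rays meet a fixed line, or $S$ is the congruence of chords of a twisted cubic, of bidegree $(1,3)$.
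\end{lemma}

\begin{proof}
The projection of $I=\{(p,\ell):p\in\ell\in S\}$ to $\bbP^3$ is birational. Let $B$ be the set where its inverse is not defined, so $\dim B\le1$. A point on two different rays lies in $B$. By Zariski's Main Theorem, the fibers over $B$ are connected and of positive dimension. Hence, over the smooth locus of $S$, the pre-image of $B$ is the support of the ramification divisor. This divisor has degree $-2+4=2$ on the fibers of $I\to S$. So, a general ray contains one or two points of $B$. Assume that no line meets all rays. Then, these points move in curves of degree at least $2$.

Suppose that a general ray $\ell$ meets $B$ only at a point $p$ of an irreducible curve $C\subset B$. For any other $p'\in C$, the rays through $p'$ sweep out a surface. It meets $\ell$ at a point lying on two rays, hence at $p$. Thus, the chords of $C$ are rays. They fill up $S$, which is a contradiction.

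So, $S$ is the closure of the set of lines joining points of two irreducible curves $C,C'\subset B$, possibly equal. Their union does not lie in a plane. A general plane contains only general rays. Unless $C=C'$ is a twisted cubic, it also contains four distinct points $p_1,p_2\in C$ and $p_1',p_2'\in C'$. The rays $\langle p_1,p_1'\rangle$ and $\langle p_2,p_2'\rangle$ meet, and so one of them contains a third point of $B$. This is again a contradiction.
\end{proof}

Let $\ell_0=V(x,y)$, and write $F=\sum f_{ij}(x,y)z^iw^j$. The planes $\Pi_{s,t}$ through $\ell_0$ are given by $(x,y)=(su,tu)$. The matrix of the restriction of $F$ to $\Pi_{s,t}$, and the degrees of its entries in $s,t$, are
\begin{equation}\label{matrix}
A(s,t)=\begin{pmatrix}f_{11}&f_{01}&f_{10}\\ f_{31}&f_{21}&f_{30}\\ f_{13}&f_{03}&f_{12}\end{pmatrix},
\qquad
\begin{pmatrix}2&3&3\\0&1&1\\0&1&1\end{pmatrix}.
\end{equation}

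Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)\ne0$ be a triple of binary forms of degrees $n-1,n,n$, where a form of negative degree is zero. The equation $\sum\lambda_i(s,t)a_i=0$ defines a divisor in the $\bbP^2$-bundle of lines in the planes $\Pi_{s,t}$. Let $R(\lambda)$ be its direct image in $\bbG$. If the $\lambda_i$ have no common zero, then $R(\lambda)$ consists of the lines in $\Pi_{s,t}$ through the point $[s\lambda_1,t\lambda_1,\lambda_2,\lambda_3]$. It is irreducible of bidegree $(1,n)$. In general, each common zero adds the corresponding $\beta$-plane, with the multiplicity of the zero.

\begin{proposition}\label{orderone}
Let $S$ be a component of\, $\Bit(F)$ of bidegree $(1,n)$. Then, $n\le3$ and $V(F)$ is singular. If $n=2$, there is a trope.
\end{proposition}

\begin{proof}
Suppose that $S$ consists of the chords of a twisted cubic $C$. By \eqref{basic}, we have $\partial_vF(p)=0$ for all $p,v\in C$. Hence, $dF$ vanishes along $C$, and the points of $C\cap V(F)$ are singular.

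Otherwise, we may assume that all rays meet $\ell_0$. A general $\Pi_{s,t}$ then contains infinitely many rays, and it is not a trope. By Lemma~\ref{plane}, the matrix \eqref{matrix} has rank $1$. So, its entries are $\mu_i\lambda_j$, where the $\lambda_j$ have no common zero, and $S=R(\lambda)$. The degrees of the $\mu_i$ are $3-n,1-n,1-n$. Thus, $n\le3$. If $n=2$, the zero of $\mu_1$ gives a trope.

If $n\ge2$, the last two rows of \eqref{matrix} vanish. Then, $dF$ vanishes along $\ell_0$, and $V(F)$ is singular. If $n\le1$, we use that $F\equiv L^2(\lambda_1zw+\lambda_2wu+\lambda_3uz)$ on $\Pi_{s,t}$. It follows that $F$ is killed by the derivation
$$
\lambda_1(x,y)(x\partial_x+y\partial_y)+\lambda_2(x,y)\partial_z+\lambda_3(x,y)\partial_w.
$$
Its product with $x^{1-n}$ is linear and is not a multiple of the Euler derivation. So, it defines a non-zero regular vector field on $V(F)$. A K3 surface has no such vector field by \cite{RS}, and hence, $V(F)$ is singular.
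\end{proof}

\begin{corollary}\label{notrope}
If there is no trope, then $\Bit(F)$ is one of Nos.~1--5 and 16.
\end{corollary}

\begin{proof}
All components have positive order, and those of order $1$ have class $0$, $1$, or $3$. Write the cycle as a sum of irreducible congruences, with repetitions allowed. One summand gives No.~1, and two give Nos.~2--4. Three summands have order $1$ and classes $3,3,1$. This gives No.~5 or No.~16.
\end{proof}

\begin{theorem}\label{smooth}
The bitangent surface of every smooth quartic surface is reduced and irreducible, of bidegree $(3,7)$.
\end{theorem}

\begin{proof}
If $V(x)$ is a trope, then $F=xG+Q^2$, and the points of $V(x,G,Q)$ are singular. So, there is no trope. By Proposition~\ref{orderone}, there is no component of order $1$ either.
\end{proof}

\section{Quartic surfaces with a trope}\label{trope}

We call $F$ \emph{special} if $F\equiv L_0^2q_0+L_1^2q_1$. These forms are the subject of the next section.

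Let $\Pi=V(x)$ be a trope, and write $F\equiv xG$. By admissibility, $G_0=G(0,y,z,w)$ is not zero. It defines a cubic curve $E\subset\Pi$. If $E$ is not reduced, then $G_0=ML^2$ and $F\equiv L^2xM+x^2q$ is special. We assume that $E$ is reduced.

For $p\in\Pi$, formula \eqref{basic} becomes
\begin{equation}\label{polar}
F(sp+tv)\equiv x(v)\left(G(p)\,s^3t+\partial_pG(v)\,st^3\right).
\end{equation}
In particular, all bitangent lines meet $E$. So, the center, if it exists, lies on $E$.

Let $C$ be an irreducible component of $E$, of degree $e$, and let $\tilde C$ be its normalization. Let $T_C\to\tilde C$ be the $\bbP^2$-bundle of pairs $(p,\ell)$ with $p\in\ell$, and let $\rho\colon T_C\to\bbG$ be the projection. The equation $\partial_pG(v)=0$, where $\ell=\langle p,v\rangle$, defines a divisor $D_C\subset T_C$. It contains the fiber over $p$ only if $p$ is the center. Let $D_C'$ be the divisor obtained by removing such fibers. We say that $C$ \emph{splits} if the quadratic form $\partial_pG$ factors over $\Bbbk(C)$. In this case, $D'_C$ is the sum of two divisors, each given by a family of planes, that is, by a map $\tilde C\to\check\bbP^3$. Let $k_1,k_2$ be the degrees of the pull-backs of $\calO(1)$ under these maps. If $C$ does not split, then $D_C'$ is a prime divisor.

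\begin{lemma}\label{conics}
We have $[\Bit(F)]=\beta_\Pi+\sum_C\rho_*D_C$, and $\rho_*D_C$ has bidegree $(e,2e)$. The components of the divisors $D_C'$ are mapped birationally onto distinct congruences, different from $\beta_\Pi$. If $C$ splits, the two families have bidegrees $(k_1,e)$ and $(k_2,e)$, and $k_i=0$ is possible only if $e=1$.
\end{lemma}

\begin{proof}
Let $h$ be the hyperplane class on $\tilde C$, let $\phi$ be the class of a fiber of $T_C$, and let $\xi=\rho^*c_1(\calU)-h$. The Chern roots of $\rho^*\calU$ are $h$ and $\xi$, and
$$
h^2=h\phi=0,\qquad\phi\xi^2=1,\qquad h\xi^2=e,\qquad\xi^3=-e.
$$
Hence, the direct image of a divisor of numerical class $k\phi+j\xi$ has bidegree $(k,je)$. The class of $D_C$ is $e\phi+2\xi$, and the classes of the two families are $k_i\phi+\xi$.

The variety $\{(p,\ell):p\in\ell\cap\Pi\}$ maps to $\bbG$ isomorphically outside $\beta_\Pi$. So, by \eqref{polar}, the equality of cycles holds outside $\beta_\Pi$. The coefficient of $\beta_\Pi$ is $7-\sum2e=1$.

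Suppose that a component of $D_C'$ is mapped into $\beta_\Pi$. Then, $\partial_pG_0=0$ for all $p$ in the linear span of $C$. If $e\ge2$, Euler's relation gives $G_0=0$. If $C$ is the line $y=0$, then $G_0=yL^2$. Both are excluded, and the second assertion follows. Finally, a family with $k_i=0$ is a fixed plane which contains $C$ and is different from $\Pi$.
\end{proof}

\begin{lemma}\label{contrib}
Suppose that $F$ is not special. Then, the possibilities for $\rho_*D_C$ are the following:
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$e$&no center on $C$&center on $C$\\ \hline
$1$&$(1,2)$ or $(1,1)+\beta$&$\alpha+\beta^2$\\
$2$&$(2,4)$ or $(1,2)^2$&impossible\\
$3$&$(3,6)$ or $(2,3)+(1,3)$&$(2,6)+\alpha$\\ \hline
\end{tabular}
\end{center}
The tropes in the first row contain $C$.
\end{lemma}

\begin{proof}
We first show that, for $e\ge2$, the two families of a split component are distinct. Otherwise, $k_1=k_2=1$, so $\tilde C\cong\bbP^1$ and $\partial_pG$ is a multiple of $(sL_0+tL_1)^2$. Since $C$ spans $\Pi$, the forms $\partial_yG,\partial_zG,\partial_wG$ are linear combinations of $L_0^2$ and $L_1^2$. For suitable $M_0,M_1$, the cubic $G+M_0L_0^2+M_1L_1^2$ is then killed by $\partial_y,\partial_z,\partial_w$, so it equals $xL^2$. This makes $F$ special. Together with Lemma~\ref{conics}, this settles the case with no center on $C$, where $k_1+k_2=e$.

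Let the center $o$ lie on $C$. Then, $\rho_*D_C'$ has order at most $e-1$. If $e=1$, it has bidegree $(0,2)$, so it is a sum of two $\beta$-planes. They are distinct, because Lemma~\ref{conics} applies to every trope of $F$ and shows that its multiplicity is $1$. If $e=2$, then $C$ cannot split. We obtain a component of class $4$ and of order at most $1$, contrary to Proposition~\ref{orderone}.

Let $e=3$ and $o=[0,0,0,1]$. Then, $G_0=w^2L(y,z)+f(y,z)$, and $L\ne0$ because $E$ is irreducible. So, $o$ is a smooth point of $E$, and the projection from $o$ is purely inseparable of degree $2$. Thus, $\tilde C\cong\bbP^1$ and $[p_y,p_z]=[s^2,t^2]$ in suitable coordinates. The forms $\partial_yG$ and $\partial_zG$ are independent since the center is unique. Hence, the fiber over $o$ enters $D_C$ once, and $D_C'$ is given by $s^2\partial_yG+t^2\partial_zG$. If $C$ splits, then $k_1=k_2=1$, and this form equals $(sL_0+tL_1)(sM_0+tM_1)$, with $L_0,L_1$ independent. We get $L_0M_1=L_1M_0$, so the two families coincide. This has been excluded.
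\end{proof}

\begin{proposition}\label{nonspecial}
If $F$ is not special and has a trope, then $\Bit(F)$ is one of Nos.~6--15.
\end{proposition}

\begin{proof}
We apply Lemmas~\ref{conics} and~\ref{contrib}. If $E$ is irreducible, we get Nos.~6--8. Let $E$ be reducible. If there is only one trope, we get No.~9 or No.~10. If there are exactly two, then there is no center and exactly one line of $E$ splits. This gives No.~11 or No.~12.

Suppose that there are three tropes. Let two of them be $V(x)$ and $V(y)$. Then, $G=xL^2$ modulo $y$, and therefore $F\equiv xyq$. We may assume that the third one is $V(z)$ or $V(x+y)$. In the first case, $q$ is a multiple of $xy$ modulo $z$. In the second case, it is a square modulo $x+y$. Thus,
$$
F\equiv xyzL\qquad\text{or}\qquad F\equiv xy\left(L^2+(x+y)M\right).
$$
If $x,y,z,L$ are independent in the first case, all three lines of $E$ split and there is no center. We get No.~14. If $x,y,L,M$ are independent in the second case, then $E$ is the union of a line and a smooth conic, and $V(x,y,M)$ is a center. The line gives $\alpha+\beta^2$. Put $L=w$ and $M=z$. At the point $p=[0,1,t^2,t]$ of the conic, $\partial_pG=(w+ty)^2+x(z+t^2y)$ is irreducible. We get No.~13.

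In the remaining cases, $F$ is a form in three variables modulo squares. Its matrix $A$ has rank $3$ because $F$ is not special. By Lemma~\ref{plane}, there are seven tropes. The rest of the cycle has bidegree $(3,0)$, so we get No.~15.
\end{proof}

\section{Special quartic surfaces}\label{special}

Let $F\equiv x^2q_0+y^2q_1$. The $24$ monomials $x_k^2x_ix_j$ with $i<j$ are independent modulo squares. Hence, $F$ is admissible if and only if $q_0,q_1$ are independent modulo squares. We can write
\begin{equation}\label{specialform}
F\equiv l^2zw+fz+gw+xym^2,
\end{equation}
where $l,m$ are linear forms and $f,g$ are cubic forms in $x,y$. The only non-zero row of \eqref{matrix} is the first one, $r=(l^2,g,f)$.

\begin{lemma}\label{formula}
We have $[\Bit(F)]=[\Lambda(q_0,q_1)]+2R(r)$.
\end{lemma}

\begin{proof}
A line $\ell$ is bitangent if and only if $b_{q_0}(\ell)x^2+b_{q_1}(\ell)y^2$ vanishes on it. If $\ell$ is disjoint from $\ell_0$, this means that $\ell\in\Lambda(q_0,q_1)$. A line $\ell\ne\ell_0$ in $\Pi_{s,t}$ is bitangent if and only if $\sum r_ia_i=0$. So, the two cycles have the same support.

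For general $q_0,q_1$, the congruences $\Lambda(q_0,q_1)$ and $R(r)$ are irreducible, of bidegrees $(1,1)$ and $(1,3)$. By Proposition~\ref{37}, their multiplicities are $1$ and $2$. Over the irreducible variety of admissible pairs $(q_0,q_1)$, the schemes $\Bit(F)$ and $\Lambda(q_0,q_1)$ and the divisor defining $R(r)$ are zero schemes of the expected dimension. So, they form flat families, and the equality of cycles specializes to every pair.
\end{proof}

\begin{proposition}\label{specialprop}
If $F$ is special, then $\Bit(F)$ is one of Nos.~16--25. The forms in these rows of Table~\ref{table} have the indicated cycles.
\end{proposition}

\begin{proof}
Let $\delta$ be the greatest common divisor of $l^2,g,f$, and write $\Lambda=\Lambda(q_0,q_1)$.

Let $\deg\delta=0$. Then, $R(r)=(1,3)$, and we get No.~16 or No.~17, according as $\Lambda$ is irreducible or not. The examples have $r=(x^2,0,y^3)$, and $\Lambda=\Lambda(zw,y(x+z))$ or $\Lambda(zw,yz)$, respectively.

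Let $\deg\delta=1$. Then, $R(r)=(1,2)+\beta$. If $\Lambda$ is irreducible, we get No.~18. Otherwise, we get No.~19 or No.~20, according as the two $\beta$-planes are distinct or equal. The examples have $\delta=x$, and $\Lambda=\Lambda(zw,x(y+z))$, $\Lambda(zw,xz)$, or $\Lambda(xz,xw)$, respectively.

Let $\deg\delta=2$. If $\delta=xy$, then $l=0$. After a linear change of $z,w$, we have $F\equiv xy(xz+yw+m^2)$. We remove $m^2$ by adding a multiple of $x$ to $z$ and a multiple of $y$ to $w$. Now, $\Lambda=\Lambda(yz,xw)$ is irreducible, and its general ray does not meet $\ell_0$. So, it differs from $R(r/\delta)$, and we get No.~21. If $\delta=x^2$, then \eqref{specialform} shows that we may take $q_1$ to be a multiple of $xy$. Both $q_0$ and $q_1$ are then squares on the rays of $R(r/\delta)$. Hence, $\Lambda=R(r/\delta)$, and we get No.~22.

Let $\deg\delta=3$. Then, $l=0$, and we may assume that $g=0$ and that $f$ is $xy(x+y)$, $x^2y$, or $x^3$. The cycle $R(r)$ is the sum of an $\alpha$-plane and the three $\beta$-planes given by the factors of $f$. By adding a linear form in $x,y$ to $z$, we remove $xym^2$ in the first case, and the monomial $x^3y$ in the other two. In these two cases, the coefficient of $xy^3$ is non-zero by admissibility. After rescaling, we obtain the last three forms of the table. For them, $\Lambda$ is $\Lambda(yz,xz)$, $\Lambda(yz,xy)$, or $\Lambda(xz,xy)$. It contains the $\beta$-plane of $V(z)$, $V(y)$, or $V(x)$, respectively. This gives Nos.~23--25.
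\end{proof}

\section{The classification}\label{class}

\begin{theorem}\label{main}
Let $X$ be a normal quartic surface in characteristic $2$. Then, the cycle of\, $\Bit(X)$ is one of the $25$ cycles in Table~\ref{table}. Each of them occurs for some normal quartic surface.
\end{theorem}

\begin{proof}
The first assertion follows from Corollary~\ref{notrope} and Propositions~\ref{nonspecial} and~\ref{specialprop}.

For each explicit form in the table, the partial derivatives have no common factor, so the form is admissible. The general forms in Nos.~3 and 4 specialize to the one in No.~5, so they are admissible too. By Lemma~\ref{normal}, Theorem~\ref{smooth}, and Proposition~\ref{specialprop}, it remains to compute the cycles in Nos.~2--15. For Nos.~6--14, we use Lemma~\ref{conics}.

In No.~6, there is no center, and $E$ is smooth. If it were split, one of the $k_i$ would be $1$, which is impossible on an elliptic curve. In Nos.~7 and 8, the cubic $E$ is irreducible, and we have, respectively,
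\begin{align*}
p&=[0,1,t^2,t^3],&\partial_pG&=(w+tz)^2+x(z+t^2y),\\
p&=[0,t^2,t,1+t^3],&\partial_pG&=(y+tz)(z+tw+t^2y).
\end{align*}
The first form is irreducible and has degree $2$ in $t$, so $\rho_*D_E=(2,6)+\alpha$. The second one gives $(1,3)+(2,3)$.

In Nos.~9--12 and 14, we have $G=G_0+x^2L$, where $G_0=y(zw+y^2)$ or $yzw$. At the point $p=[0,0,1,t]$ of the line $y=0$, we have $\partial_pG_0=y(w+tz)$, and similarly for the other lines. At the point $p=[0,t,1,t^2]$ of the conic, we have $\partial_pG_0=(y+tz)(w+ty)$. Since $\partial_pG=\partial_pG_0+L(p)x^2$, a component of $E$ splits if and only if $L$ vanishes on it. This gives the five cycles. Nos.~13 and 15 were treated in Proposition~\ref{nonspecial}.

In No.~2, the point $[0,0,0,1]$ is a center. A trope would contain it, and so $xy$ would be a square on the trope. The trope would thus be some $\Pi_{s,t}$. But $F\equiv suz^3+t^3u^3z$ on this plane. So, there is no trope, and Corollary~\ref{notrope} applies.

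If $F=q_0q_1$, then $\Bit(F)$ contains $\Lambda(q_0,q_1)$ and the chords of $V(q_0,q_1)$. In No.~3, the former congruence is irreducible, and the chords form an irreducible congruence of class at least $6$. Its order is at least $2$ by Proposition~\ref{orderone}, so the two congruences exhaust the bidegree $(3,7)$. In No.~5, we have the irreducible congruence $\Lambda(xz,yw)$, the chords of the twisted cubic $[t^2,t,1,t^3]$, and, by \eqref{matrix}, the congruence $R(st,t^3,s^3)$.

Finally, let $F$ be general in $(x,y)^2$. By \eqref{matrix}, there is a component of bidegree $(1,3)$. Having a trope is a closed condition on $F$, and it fails for No.~5. Containing a surface $\bbG\cap\bbP^3$ in $\Bit(F)$ is also a closed condition, and it fails for No.~8. Both examples lie in $(x,y)^2$ after renaming the variables. So, $F$ has no trope and no component of bidegree $(1,1)$. By Corollary~\ref{notrope}, we get No.~4.
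\end{proof}

\begin{example}
Modulo squares, the equations of the ordinary, $2$-rank $1$, and supersingular Kummer quartics in \cite{DK} are
$$
xyzw,\qquad x^2zw+xyz^2,\qquad x^2(xw+yz+axy)+xy^3.
$$
They belong to Nos.~14, 21, and 22. The drop of the reduced bidegree to $(2,4)$ and $(1,2)$ is thus caused by multiple components.
\end{example}

A smooth plane quartic is ordinary if and only if it has seven bitangents; see \cite{SV}. By Lemma~\ref{plane}, this means that $A$ is invertible.

\begin{corollary}\label{nonord}
A general plane section of a normal quartic $X=V(F)$ is non-ordinary if and only if $F$ is special or $F\equiv x(yL_1^2+zL_2^2+wL_3^2)$ in suitable coordinates. Such a surface is singular.
\end{corollary}

\begin{proof}
In both cases, $\rank A\le2$ on a general plane. In the second case, this is because $xy,xz,xw$ become dependent modulo squares.

Conversely, let $\rank A=2$ on a general plane $\Pi$. The kernel of $A$ is a bitangent $\ell_\Pi$ which depends rationally on $\Pi$. The closure of the set of pairs $(\ell_\Pi,\Pi)$ is a component of the threefold $\{(\ell,\Pi):\ell\in\Bit(X),\ \ell\subset\Pi\}$. So, it lies over a component $S$ of $\Bit(X)$ of class $1$, and $X$ is singular by Theorem~\ref{smooth}.

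A general ray $\ell$ of $S$ equals $\ell_\Pi$ for general $\Pi\supset\ell$. In coordinates with $\ell=\ell_0$, the first column of \eqref{matrix} vanishes. This says that $F\equiv\sum x_i^2q_i$ and that all $b_{q_i}$ vanish at $\ell$. The span of the $b_{q_i}$ does not depend on the coordinates, so they vanish on $S$. By Theorem~\ref{main}, $S$ has bidegree $(1,1)$ or $(0,1)$. In the first case, the span has dimension at most $2$, and $F$ is special. In the second case, $S$ is the $\beta$-plane of, say, $V(x)$, and $q_i\equiv xM_i$ for all $i$.
\end{proof}

\begin{example}
The surface $V(x^2zw+y^3(x+z)+z^2w^2)$ is singular only at $[1,0,0,0]$, $[0,0,1,0]$, and $[0,0,0,1]$. Its equation is special, so its general plane section is not ordinary. It belongs to No.~16, so $\Bit(X)$ contains no $\beta$-plane. Thus, the $\beta$-plane asserted in \cite[Theorem 5.10]{DK} need not exist. The other conclusion of that theorem, that $X$ is singular, holds by Corollary~\ref{nonord}.
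\end{example}

\section{Bitangent surfaces and Enriques surfaces}\label{enr}

A smooth connected projective surface $Z$ with trivial canonical bundle and $\chi(\calO_Z)=1$ is a \emph{non-classical Enriques surface}. It has $h^1(\calO_Z)=1$. It is a $\mu_2$-surface if the Frobenius map on $H^1(\calO_Z)$ is bijective, and an $\alpha_2$-surface otherwise; see \cite{BM}.

Let $c(F)$ be the coefficient of $xyzw$ in $F$. For a smooth quartic, it is the Hasse invariant. The hyperplane $c=0$ is spanned by the forms $L^2q$, so it is $\mathrm{GL}_4$-invariant.

\begin{theorem}\label{enriques}
The scheme $\Bit(F)$ is smooth for general $F$, and also for general $F$ with $c(F)=0$. Whenever it is smooth, it is a non-classical Enriques surface. It is a $\mu_2$-surface if and only if $c(F)\ne0$.
\end{theorem}

\begin{proof}
Let $Z=\Bit(F)$ and $\ell=V(z,w)$. The condition $\ell\in Z$ has codimension $2$. Suppose it holds, and let $\sum_i(P_iz+R_iw)x^{3-i}y^i$ be the part of $F$ which is linear in $z,w$. In the chart $z=u_1x+u_2y$, $w=u_3x+u_4y$ of $\bbG$, the Jacobian matrix of the two equations of $Z$ at $\ell$ is
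$$
\begin{pmatrix}P_1&P_0&R_1&R_0\\P_3&P_2&R_3&R_2\end{pmatrix}.
$$
Its rank drops in codimension $3$, also within the hyperplane $c=0$. Since $2+3>\dim\bbG$, the first assertion follows.

Let $Z$ be smooth. Its canonical bundle is trivial by Proposition~\ref{37}, so no component is a plane. Hence, all components have positive order, and any two of them meet. So, $Z$ is connected. We have exact sequences
$$
0\to\calO(-4)\to\calE^\vee\to\calO\to\calO_Z\to0,\qquad
0\to\calE^\vee\to(S^2\calU)(-3)\to\calO(-2)\to0.
$$
Here, $\chi(\calO(-4))=1$ and $\chi(\calO(-2))=0$. Also, $\chi((S^2\calU)(-3))=1$, as one can compute in characteristic $0$ by Bott's theorem. Thus, $\chi(\calO_Z)=1$.

For every admissible $F$, the first sequence gives an isomorphism $\iota_F\colon H^2(\calE^\vee)\to H^1(\calO_Z)$, and this construction commutes with base change. By the smooth case, $H^2(\calE^\vee)$ is spanned by one vector $\epsilon$. Write $\Fr^*\iota_F(\epsilon)=h(F)\iota_F(\epsilon)$. Then, $h$ is a regular function on the set of admissible forms modulo squares. The complement of this set has dimension $9$ in a space of dimension $25$, so $h$ is a polynomial. It is $\mathrm{SL}_4$-invariant. Since $\iota_{tF}=t\iota_F$, we have $h(tF)=th(F)$. So, $h$ is linear, and invariance under diagonal matrices shows that it is a multiple of $c$.

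It remains to check that $h(xyzw)\ne0$. In each of the six standard charts, $\Bit(xyzw)$ is the reduced union of coordinate planes $u_1u_3=u_2u_4=0$. The rule which sends a square monomial to its square root, and any other monomial to $0$, splits the Frobenius map in this chart. On each component, the transition functions between the charts are Laurent monomials, so these splittings agree on overlaps. Hence, $\Bit(xyzw)$ is Frobenius split, and the Frobenius map is injective on the cohomology of its structure sheaf.
\end{proof}

\section{Surfaces of arbitrary degree}\label{higher}

For $d\ge4$, put
$$
m_d=\tfrac18d(d-1)(d-2)(d-3),\qquad n_d=\tfrac18d(d-2)(d^2-9).
$$

\begin{theorem}\label{degreed}
Let $X=V(F)$ be an integral surface of degree $d\ge4$ in characteristic $2$. Then, the union of the $2$-dimensional irreducible components of\, $\Bit(X)$ has order at most $m_d$ and class at most $n_d$. For general $X$, the variety $\Bit(X)$ is a congruence of bidegree $(m_d,n_d)$, with $m_d$ distinct rays through a general point and $n_d$ distinct rays in a general plane.
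\end{theorem}

\begin{proof}
Let $\pi\colon\calP\to\bbG$ be the $\bbP^2$-bundle of pairs $(\ell,D)$, where $D$ is the square of a quadratic form on $\ell$, up to a scalar. Let $\calV$ be the bundle of rank $4$ on $\calP$ whose fiber is the space of forms of degree $d$ on $\ell$ modulo multiples of $D$. The forms of degree $d$ on $\bbP^3$ generate $\calV$. The zero scheme $Y$ of the section given by $F$ is mapped onto $\Bit(X)$.

The bundle $\calP$ is the projectivization of $\Fr^*S^2\calU$, which has Chern roots $4a$, $2a+2b$, $4b$. Put $w_i=(d-i)a+ib$. The push-forward formula for a projective bundle gives
$$
\pi_*c_4(\calV)=\frac{w_0w_1w_2w_3+w_dw_{d-1}w_{d-2}w_{d-3}-2w_0w_1w_{d-1}w_d}{8(a-b)^2}.
$$
Write this class as $m\alpha+n\beta$. The coefficients of $a^4$ and $a^3b$ in the numerator give
$$
8m=d(d-1)(d-2)(d-3),\qquad8(n-m)=4d(d-2)(d-3).
$$
Thus, $(m,n)=(m_d,n_d)$. The same computation on the bundle of quadratic forms, which covers $\calP$ with degree $4$, gives \eqref{salmon}.

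Let $S$ be a $2$-dimensional component of $\Bit(X)$. Its general ray does not lie in $X$, so $Y$ is finite over an open subset of $S$. Hence, $S$ is the image of a component of $Y$ of the expected dimension. Such components enter the localized top Chern class with positive coefficients. All other contributions are represented by non-negative cycles because $\calV$ is globally generated; see \cite[Theorem 12.1]{Fulton}. This proves the inequalities.

The universal zero scheme is a vector bundle over $\calP$, so $Y$ has pure dimension $2$ for general $F$. A general $X$ contains no lines, so $\Bit(X)$ has pure dimension $2$ as well. Fix an $\alpha$-plane or a $\beta$-plane $\Omega$. The variety of triples $(F,\ell,D)$, where $\ell\in\Omega$ and $D$ divides $F|_\ell$, is irreducible and has the same dimension as the space of forms. We claim that its projection to this space is generically \'etale.

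Take $\ell=V(z,w)$, $D=x^2y^2$, and $F=x^2y^2g+zP+wR$, where $g,P,R$ are forms in $x,y$ and $g$ is prime to $xy$. The fiber of $\calV$ has the basis $x^d,x^{d-1}y,xy^{d-1},y^d$. The variations of $D$ give the vectors $x^4g$ and $y^4g$ in this fiber. If $\Omega$ consists of the lines through $[1,0,0,0]$, the variations of $\ell$ give $yP$ and $yR$, and we take $P=x^{d-1}$, $R=xy^{d-2}$. If $\Omega$ consists of the lines in $V(w)$, they give $xP$ and $yP$, and we take $P=x^{d-2}y+xy^{d-2}$. In both cases, the four vectors form a basis. This proves the claim.

So, for general $F$, the scheme $Y\cap\pi^{-1}(\Omega)$ consists of $m_d$ (resp.\ $n_d$) reduced points. By irreducibility, the form $F|_\ell/D$ is square-free and prime to $D$ at each of them. Hence, $D$ is determined by $\ell$, and we obtain $m_d$ (resp.\ $n_d$) distinct rays. Applying a general projective transformation, we may take $\Omega$ general. Together with the inequalities, this proves the last assertion.
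\end{proof}

\end{document}
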